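\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}[Lemma]{Theorem}
\newcommand{\ed}{\ \stackrel{d}{=} \ }
\newcommand{\eps}{\varepsilon}
\newcommand{\cost}{\mathrm{cost}}

\title{A Symmetry Proof of the $\zeta(2)$ Limit\\ in the Random Assignment Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A_n$ be the least cost of an assignment in an $n \times n$ matrix of
independent exponential(1) costs. Aldous (2001) proved that
$EA_n \to \zeta(2) = \pi^2/6$, and the simplest proof since then has been that of
W\"astlund (2009). We give a simpler one. Append $r$ more columns to an
$m \times n$ cost matrix. By symmetry, the optimal assignment avoids them all with
probability $\binom{n}{m}/\binom{n+r}{m}$. The same probability equals $Ee^{-rU}$,
where $U$ is the sum of the marginal costs of the rows. This identifies the
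distribution of $U$, and Parisi's formula $EA_n = \sum_{k \leq n} k^{-2}$ follows by
summing over $m$. The argument also gives the limit for other cost
distributions, including the uniform.
\end{abstract}

\section{Introduction}
\subsection{Background}
\begin{quote}
It seems that before Parisi's note, nobody expected an optimization problem as
complicated as minimum matching to have such a simple answer in a probabilistic
setting.
{\em W\"astlund \cite{W26}.}
\end{quote}
The problem in question is to find the mean of
\[ A_n = \min_\pi \sum_{i=1}^n c(i,\pi(i)), \]
where $\pi$ runs over the permutations of $\{1,\ldots,n\}$ and the costs $c(i,j)$
are independent exponential(1) random variables. Four lines of work bear on this
paper. A longer history, and a recent central limit theorem, can be found in
Mordant \cite{Mor26}.

(a) {\em Statistical physics.}
The limit $\pi^2/6$ was predicted by M\'ezard and Parisi \cite{MP85} on the basis
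of a non-rigorous replica calculation.

(b) {\em The infinite tree.}
Aldous showed in \cite{A92} that $EA_n$ converges to the value of a matching
problem on an infinite random tree. In \cite{A01} he solved that problem, and so
gave the first proof that the limit is $\pi^2/6$.

(c) {\em Exact formulas.}
Parisi \cite{P98} guessed that $EA_n = \sum_{k \leq n} k^{-2}$ for every $n$.
Coppersmith and Sorkin \cite{CS99} extended the guess to incomplete assignments in
rectangular matrices. Both formulas were proved by Linusson and W\"astlund
\cite{LW04} and, independently, by Nair, Prabhakar and Sharma \cite{NPS05}.

(d) {\em The ghost vertex.}
Building on Buck, Chan and Robbins \cite{BCR02}, W\"astlund \cite{W09} found a
short proof of the exact formulas. It follows an extra vertex, whose edge-costs have
a rate $\lambda$ tending to $0$, through a growing sequence of optimal matchings.
This is the simplest earlier proof we know.

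\subsection{Results}
Our purpose is to give a new proof of the following theorem.

\begin{Theorem}
\label{T1}
$EA_n = \sum_{k=1}^n k^{-2}$ for every $n \geq 1$. In particular
$\lim_n EA_n = \pi^2/6$.
\end{Theorem}
The second assertion is Theorem 1 of \cite{A01}. There the costs have mean $n$ and
the sum is divided by $n$, which does not change the distribution of $A_n$.

We work with rectangular matrices. Take an infinite array $(c(i,j))$ and write
$[n] = \{1,\ldots,n\}$. For $m \leq n$, an {\em assignment} in the $m \times n$
matrix is an injection $\pi: [m] \to [n]$, and
$\cost(\pi) = \sum_i c(i,\pi(i))$. Let $A_{m,n}$ be the least cost of an
assignment, with $A_{0,n} = 0$, and let $A_{m,n}^{(i)}$ be the least cost when row
$i$ is deleted. The {\em marginal cost} of row $i$ in this matrix is
\[ u_i = A_{m,n} - A_{m,n}^{(i)} \geq 0, \qquad 1 \leq i \leq m . \]

\begin{Theorem}
\label{T2}
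For $1 \leq m \leq n$, the sum $U = u_1 + \cdots + u_m$ satisfies
\[ U \ed \sum_{l=n-m+1}^n \eta_l / l , \]
where the $\eta_l$ are independent exponential(1) random variables.
\end{Theorem}

The method also gives a direct proof that the limit is insensitive to the cost
distribution, a fact which goes back to \cite{A92}.

\begin{Theorem}
\label{T3}
Suppose instead that the costs are i.i.d.\ and nonnegative, with finite mean and
with a continuous distribution function $F$ such that $F(x)/x \to 1$ as
$x \downarrow 0$. Then $\lim_n EA_n = \pi^2/6$.
\end{Theorem}

Theorems \ref{T1} and \ref{T2} are proved in three steps.
\begin{itemize}
\item Show that extra columns leave the optimal cost unchanged exactly when each new
entry is at least the marginal cost of its row (section \ref{sec-ex}).
\item Compute the probability of that event in two ways (section \ref{sec-proof}).
For $r$ extra columns the result is
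\begin{equation}
Ee^{-rU} = \binom{n}{m} \Big/ \binom{n+r}{m}, \qquad r = 1,2,\ldots .
\label{key}
\end{equation}
\item Read off $EU$ from (\ref{key}), and sum over $m$. The two calculations needed
for this are placed first, in section \ref{sec-calc}.
\end{itemize}
Apart from textbook probability and the value of $\zeta(2)$, nothing is assumed.
Section \ref{sec-var} contains Theorem \ref{T3} and the Coppersmith--Sorkin formula,
and is not needed for Theorem \ref{T1}.

\subsection{Discussion}
The closest earlier work is W\"astlund's proof \cite{W09}. In the row-by-row form
used by Frieze and Johansson \cite{FJ17}, it runs as follows. An alternating path
argument shows that the sets of columns used by successive optimal assignments are
nested. A ghost column of rate $\lambda$ is then added. By conditioning on the
augmenting path and using properties of competing exponentials, one finds the chance
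that the ghost enters at each step. Finally one multiplies these chances, lets
$\lambda \to 0$, and shows that the first-order term is a multiple of
$EA_{m,n} - EA_{m-1,n}$.

From that proof we take the idea of measuring marginal costs with an extra column,
and we reach the same formula (\ref{incr}) for the increments. Theorem \ref{T2} is
also implicit there, since the chance that the ghost goes unused is
$Ee^{-\lambda U}$. Our observation is that for an integer $\lambda = r$ the ghost can
be replaced by $r$ ordinary columns, and then that chance is evident by symmetry.
One alternating path remains in our proof. The sequence of nested assignments, the
conditioning on augmenting paths and the limit $\lambda \to 0$ all disappear. The
only property of the exponential distribution that we apply to the costs is the
formula $P(c \geq u) = e^{-u}$.

The symmetry device is itself known in another subject. Campi and Garatti
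\cite{CG08} used exchangeability and a moment problem to show that, for a ``fully
supported'' convex program with i.i.d.\ constraints, the chance that the solution
violates a fresh constraint has a beta distribution. The first moment of that chance
is given by the sampling lemma of G\"artner and Welzl \cite{GW01}. Our columns play
the part of their constraints, and Lemma \ref{Lex} is an instance of the locality
property of LP-type problems. The fact that the optimal assignment uses a uniformly
random set of columns appears in \cite{FJ17}, where it serves to control vertex
degrees. We have not seen these ideas combined to compute $EA_n$.

\section{Calculations}
\label{sec-calc}

\begin{Lemma}
\label{Lmom}
Let $1 \leq m \leq n$, and let $U$ be any $[0,\infty]$-valued random variable
satisfying (\ref{key}). Then $U \ed Z := \sum_{l=n-m+1}^n \eta_l/l$.
\end{Lemma}
{\em Proof.}
For $r = 1,2,\ldots$,
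\[ Ee^{-rZ} = \prod_{l=n-m+1}^n \frac{l}{l+r} = \binom{n}{m} \Big/ \binom{n+r}{m} . \]
So $e^{-U}$ and $e^{-Z}$ have the same moments. Both take values in $[0,1]$, so by
the Weierstrass approximation theorem they have the same distribution.
$\Box$

\begin{Lemma}
\label{Lsum}
$\displaystyle \sum_{m=1}^n \frac{1}{m} \sum_{l=n-m+1}^n \frac{1}{l}
= \sum_{k=1}^n \frac{1}{k^2}$.
\end{Lemma}
{\em Proof.}
The left side is the sum of $1/(lm)$ over pairs $(l,m) \in [n]^2$ with $l+m > n$.
In passing from $n-1$ to $n$ it gains the pairs with $\max(l,m) = n$ and loses those
with $l+m = n$. So it increases by
\[ \frac{1}{n^2} + \sum_{j=1}^{n-1}
\left( \frac{1}{nj} + \frac{1}{n(n-j)} - \frac{1}{j(n-j)} \right) = \frac{1}{n^2} .
\quad \Box \]

\section{Adding columns}
Fix $1 \leq m \leq n$ and $r \geq 1$. In the $m \times (n+r)$ matrix, call the first
$n$ columns {\em old} and the others {\em new}. The marginal costs $u_i$ are always
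those of the old $m \times n$ matrix.

\subsection{An exchange lemma}
\label{sec-ex}
This lemma is deterministic, and holds for arbitrary costs.

\begin{Lemma}
\label{Lex}
$A_{m,n+r} = A_{m,n}$ if and only if $c(i,j) \geq u_i$ for every row $i$ and every
new column $j$.
\end{Lemma}
{\em Proof.}
Let $\pi$ be an optimal assignment in the old matrix. The cheapest assignment that
sends row $i$ to the new column $j$, and all other rows to old columns, costs
\[ c(i,j) + A_{m,n}^{(i)} = \cost(\pi) + c(i,j) - u_i . \]
So the stated inequalities hold exactly when no assignment with just one new column
is cheaper than $\pi$. It therefore suffices to show that if some assignment is
cheaper than $\pi$, then so is some assignment with just one new column.

Among the assignments cheaper than $\pi$, choose $\sigma$ with the fewest new
columns. It uses at least one, say $j_0$. For as long as $j_{t-1}$ is used by
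$\sigma$, define
\[ i_t = \sigma^{-1}(j_{t-1}), \qquad j_t = \pi(i_t) . \]
No column is repeated, because $\pi \circ \sigma^{-1}$ is injective and never takes
the value $j_0$. So the sequence stops, at an old column $j_s$ not used by $\sigma$.

Exchange the values of $\pi$ and $\sigma$ on the rows $i_1,\ldots,i_s$. This turns
$\pi$ into an assignment $\pi'$ which uses $j_0$ in place of $j_s$, and turns
$\sigma$ into an assignment $\sigma'$ which uses $j_s$ in place of $j_0$. Moreover
\[ \cost(\pi') + \cost(\sigma') = \cost(\pi) + \cost(\sigma) . \]
Since $\sigma'$ has fewer new columns than $\sigma$, we have
$\cost(\sigma') \geq \cost(\pi) > \cost(\sigma)$. Hence $\cost(\pi') < \cost(\pi)$,
and $\pi'$ has just one new column.
$\Box$

\subsection{Proof of Theorems \ref{T1} and \ref{T2}}
\label{sec-proof}
The costs have a continuous distribution, so the optimal assignment in the
$m \times (n+r)$ matrix is almost surely unique. The columns are i.i.d., so the set
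of columns it uses is a uniformly random $m$-element subset of $[n+r]$. Therefore
\begin{equation}
P(A_{m,n+r} = A_{m,n}) = \binom{n}{m} \Big/ \binom{n+r}{m} .
\label{way1}
\end{equation}
On the other hand, the new entries are independent of one another and of the $u_i$,
so Lemma \ref{Lex} gives
\begin{equation}
P(A_{m,n+r} = A_{m,n}) = E \prod_{i=1}^m \left( e^{-u_i} \right)^r = Ee^{-rU} .
\label{way2}
\end{equation}
This proves (\ref{key}), and Lemma \ref{Lmom} gives Theorem \ref{T2}.

By symmetry among the rows, the $u_i$ all have the same mean. Since
$u_m = A_{m,n} - A_{m-1,n}$, it follows that
\begin{equation}
EA_{m,n} - EA_{m-1,n} = \frac{EU}{m} = \frac{1}{m} \sum_{l=n-m+1}^n \frac{1}{l} .
\label{incr}
\end{equation}
Sum over $1 \leq m \leq n$ and apply Lemma \ref{Lsum} to obtain Theorem \ref{T1}.
$\Box$

\section{Variants}
\label{sec-var}
\subsection{Other cost distributions}
Let the costs be as in Theorem \ref{T3}, and put $\Lambda(x) = -\log(1-F(x))$.
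Equation (\ref{way1}) is unchanged, and (\ref{way2}) holds with $\Lambda(u_i)$ in
place of $u_i$. So $\sum_i \Lambda(u_i)$ has the distribution given in Theorem
\ref{T2}. Write $D_{m,n} = A_{m,n} - A_{m-1,n}$, so that $A_n = \sum_m D_{m,n}$.
Exactly as before,
\begin{equation}
E\Lambda(D_{m,n}) = \frac{1}{m} \sum_{l=n-m+1}^n \frac{1}{l}, \qquad
\sum_{m=1}^n E\Lambda(D_{m,n}) = \sum_{k=1}^n \frac{1}{k^2} .
\label{free}
\end{equation}

{\em Proof of Theorem \ref{T3}.}
Fix $\eps > 0$. Choose $a > 0$ such that $0 < F(a) < 1$ and
$|x - \Lambda(x)| \leq \eps \Lambda(x)$ on $[0,a]$. The function
$g(x) = (x + \Lambda(x)) 1_{\{x > a\}}$ is nondecreasing. Also $Eg(c) < \infty$ for a
single cost $c$, because $Ec < \infty$ and $\Lambda(c)$ is exponential(1). By
(\ref{free}),
\[ \Big| EA_n - \sum_{k=1}^n k^{-2} \Big|
\leq \eps \, \zeta(2) + \sum_{d=1}^n Eg(D_{n-d+1,n}) , \]
so it is enough to show that the last sum tends to $0$.

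Put $m = n-d+1$. The optimal assignment of the first $m-1$ rows leaves $d$ columns
free. Hence $D_{m,n} \leq B$, where $B$ is the least entry of row $m$ in those
columns. Row $m$ is independent of the earlier rows, so $B$ is distributed as the
minimum of $d$ independent costs. Thus
\[ Eg(D_{m,n}) \leq Eg(B) \leq (1-F(a))^{d-1} Eg(c) , \]
a bound which is summable in $d$ and does not depend on $n$.

Now fix $d$ and let $n \to \infty$. By (\ref{free}) and Markov's inequality,
$P(D_{m,n} > a) = O(n^{-1} \log n)$. We have
$g(D_{m,n}) \leq g(B) 1_{\{D_{m,n} > a\}}$, where $g(B)$ is integrable and its
distribution does not depend on $n$. So $Eg(D_{m,n}) \to 0$. Dominated convergence
in $d$ finishes the proof.
$\Box$

\subsection{Incomplete assignments}
Return to exponential(1) costs. For $1 \leq k \leq \min(m,n)$, let $C_{k,m,n}$ be
the least sum of $k$ entries of the $m \times n$ matrix with no two in the same row
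or column, and put $C_{0,m,n} = 0$. Adjoin $m-k$ columns of zeros and count them as
old. The optimal assignment of all $m$ rows then costs $C_{k,m,n}$, and deleting a
row leaves the corresponding problem with parameters $(k-1,m-1,n)$.

After $r$ new columns are added, the optimal assignment uses exactly $k$ of the
$n+r$ random columns, and these form a uniformly random subset. So (\ref{way1})
holds with $\binom{n}{k}/\binom{n+r}{k}$ on the right, while (\ref{way2}) is
unchanged. Lemma \ref{Lmom}, with $k$ in place of $m$, now gives
\[ EC_{k,m,n} - EC_{k-1,m-1,n} = \frac{1}{m} \sum_{j=0}^{k-1} \frac{1}{n-j} . \]
Iterating, we obtain the Coppersmith--Sorkin formula
\[ EC_{k,m,n} = \sum_{i,j \geq 0, \ i+j < k} \frac{1}{(m-i)(n-j)} . \]

\section{Final remarks}
\subsection{Why the answer is simple}
The random variable in Theorem \ref{T2} is distributed as the $m$'th smallest of $n$
independent exponentials, and the proof explains why. Choosing the $m$ smallest of a
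list of numbers, and choosing the $m$ columns of an optimal assignment, are both
symmetric rules. Both choices survive the arrival of several newcomers exactly when
they survive each newcomer separately. These two properties fix the distribution of
the chance of surviving one newcomer, whatever the details of the rule.

\subsection{What the argument does not give}
Besides the $\zeta(2)$ limit, Aldous \cite{A01} proved three further theorems. They
concern the limiting density of the cost of a matched edge, the rank of that edge
within its row, and the essential uniqueness of near-optimal assignments. We have not
reproved them here. Identity (\ref{key}) describes only the sum of the marginal
costs, and it would be interesting to find an equally direct symmetry argument for
their joint distribution.

\end{document}
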